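\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\setlist{noitemsep}

\theoremstyle{plain}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\R^m}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Hau}{\mathscr{H}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calW}{\mathscr{W}}
\newcommand{\SCH}{SC\!H}
\newcommand{\cst}{\mathrm{cst}}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\rmdiv}{div}
\DeclareMathOperator{\bdiv}{\mathbf{div}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{im}
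\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\bdry}{bdry}
\DeclareMathOperator{\dist}{dist}
\newcommand{\claim}[2]{\begin{enumerate}\item[(#1)]{\itshape #2}\end{enumerate}}
\newcommand{\pf}{\par\noindent{\itshape Proof.} }
\newcommand{\cqfd}{\hfill$\blacksquare$\par\smallskip}
\newcommand{\step}[1]{\textbf{(#1)}}

\begin{document}

\title[Pencils from a single arc]{On divergence operators:\\ Pencils from a single arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divergence equation, Lipschitz-free space, pencil of curves}
\subjclass[2020]{Primary 35F15; Secondary 46B20, 46E35}

\begin{abstract}
We give a short proof of De Pauw's theorem that the divergence maps $L_1(\Omega;\Rm)$ onto the Lipschitz-free space of $\Omega$ exactly when $\Omega$ is uniformly connected by pencils of curves, with the sharp constant and a continuous right inverse. No currents and no decomposition theorem are needed: a vector field yields one good arc, and a random perturbation of that arc is a pencil. We also derive his existence theorems in $C_0(\Omega;\Rm)$ from two applications of the Hahn--Banach theorem.
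\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Foreword}
Let $m\geq 2$ and let $\Omega\subseteq\Rm$ be open and non-empty. In \cite{DP}, De Pauw determines the data $F$ for which $\rmdiv v=F$ has a solution in $L_1(\Omega;\Rm)$ or in $C_0(\Omega;\Rm)$, under geometric conditions on $\Omega$. His proofs rest on an abstract existence theorem for localized locally convex topologies, established in a companion paper. The main theorem on $L_1$ also requires the metric currents of Ambrosio--Kirchheim \cite{AK} and Smirnov's decomposition theorem \cite{Smi}, in the form given by Paolini--Stepanov \cite{PS}.

The purpose of this note is to prove these theorems, with their constants, from textbook results alone. We use no lemma from \cite{DP} or from its companion.

\subsection*{The case of a convex set}
A pencil from $a$ to $b$ is a random arc joining these points whose expected length measure is absolutely continuous; see \ref{pencil}. Suppose that $\Omega$ is convex. The segment $[a,b]$ is not a pencil, because its length measure is singular. To repair this, choose a small vector $z$ uniformly at random and move each point $x$ of the segment to
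\[
x+\eta(x)\,z,\qquad\text{where }\ \eta(x)=\dist\big(x,\{a,b\}\cup(\Rm\setminus\Omega)\big).
\]
This is the displacement used in mollification with a variable radius. It is a bi-Lipschitz map close to the identity, so the segment becomes an arc of almost the same length with the same endpoints. Each point where $\eta>0$ is spread uniformly over a ball, so the random arc is a pencil.

The only property of the segment that matters here is that its part outside $\Omega$ has zero length. For a general $\Omega$ it is therefore enough to find \emph{one} short arc with this property.

\subsection*{Free space and pencils}
Assume that $0\in\Omega$. We write $\calF(\Omega)$ for the Lipschitz-free space and $\|u\|_L$ for the Lipschitz constant of $u$ with respect to the Euclidean distance; see \ref{free}. Put
\begin{align*}
\lambda^*&=\sup\{\lambda\geq0:\lambda\|u\|_L\leq\|\nabla u\|_{L_\infty(\Omega)}\text{ for all }u\in\Lip_0(\Omega)\},\\
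\Lambda_*&=\inf\{\Lambda\geq1:\Omega\text{ is connected by $\Lambda$-pencils}\}.
\end{align*}
The following is \cite[Theorem 4.2.7]{DP}.

\begin{IntroTheorem}\label{thmA}
Assume that $\Leb^m(\bdry\Omega)=0$. Then $\bdiv:L_1(\Omega;\Rm)\to\calF(\Omega)$ is surjective if and only if $\Omega$ is connected by $\Lambda$-pencils for some $\Lambda$. In that case $\lambda^*=\Lambda_*^{-1}$, and for each $\veps>0$ the operator $\bdiv$ has a continuous, positively homogeneous right inverse $I$ such that $\|I(F)\|_{L_1}\leq(1+\veps)\Lambda_*\|F\|_{\calF}$ for all $F$.
\end{IntroTheorem}

Surjectivity is due to C\'uth--Kalenda--Kaplick\'y \cite{CKK} for convex $\Omega$ and to Godefroy--Lerner \cite{GL} for $\Omega=\Rm$; Flores \cite{Flo} treats domains with their intrinsic metric. When metric $1$-currents in a complete separable space replace vector fields, surjectivity is equivalent to quasiconvexity, by Bate--Caputo--Tak\'a\v{c}--Valentine--Wald \cite{BCTVW}. Pencils go back to Semmes \cite{Sem}. They were obtained from a Poincar\'e inequality by F\"assler--Orponen \cite{FO}, through currents, and by Durand-Cartagena--Eriksson-Bique--Korte--Shanmugalingam \cite{DEKS}, through a minimax theorem.

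Our proof passes through a criterion that involves a single arc and holds whatever the size of the boundary.

\begin{IntroTheorem}\label{thmB}
For an arbitrary open set $\Omega\ni0$, the operator $\bdiv:L_1(\Omega;\Rm)\to\calF(\Omega)$ is surjective if and only if there is $\Lambda$ such that any distinct $a,b\in\Omega$ are joined by an arc $\gamma$ with
\[
\Hau^1(\im\gamma)\leq\Lambda|b-a|\qquad\text{and}\qquad\Hau^1(\im\gamma\setminus\Omega)=0 .
\]
The infimum of these $\Lambda$ is then $1/\lambda^*$.
\end{IntroTheorem}

Here is how the arc is found. Given $v\in L_1(\Omega;\Rm)$ with $\bdiv v=\delta_b-\delta_a$, we choose weights $\rho_k\geq1$ that tend to infinity outside $\Omega$, while $\int\rho_k|v|$ stays close to $\int|v|$. Testing the equation with the $\rho_k$-distance from $a$ gives a curve from $a$ to $b$ of $\rho_k$-length at most about $\int|v|$. A limit of these curves spends no time outside $\Omega$.

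Testing with a weighted distance and then applying Ascoli's theorem is a familiar device in analysis on metric spaces; see Cheeger \cite{Che} and Keith \cite{Kei}. Short curves that have zero length in a given null set characterize the $\infty$-Poincar\'e inequality in Durand-Cartagena--Jaramillo--Shanmugalingam \cite{DJS}; see also Garc\'ia-Bravo--Ikonen--Zhu \cite{GIZ}. The condition in Theorem \ref{thmB} is also akin to the permeability of Leobacher--Steinicke \cite{LS}. The contribution of this note is the passage from field to arc to pencil, \ref{arc} and \ref{shake}, which replaces the decomposition theorem. The passage from pencils to a gradient inequality, and from there to surjectivity by duality, follows the same lines as \cite{DP}.

\subsection*{Vanishing charges}
The spaces $\SCH_{0,\calM,p}(\Omega)$ and $\SCH_{0,\calW,p}(\Omega)$ and their norm $\tn{\cdot}$ are recalled in \ref{charges}. We set $1^*=\frac m{m-1}$. The next statement gathers the existence theorems of \cite[\S5]{DP} and their converse.

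\begin{IntroTheorem}\label{thmC}
Let $1\leq p\leq1^*$.
\begin{enumerate}
\item[(1)] If $\bdiv:C_0(\Omega;\Rm)\to\SCH_{0,\calM,p}(\Omega)$ is surjective, then $\Omega$ satisfies the $(p,1)$-Poincar\'e inequality.
\item[(2)] If $p>1$ and $\Omega$ satisfies the $(p,1)$-Poincar\'e inequality, then $\bdiv$ maps $C_0(\Omega;\Rm)$ onto $\SCH_{0,\calW,p}(\Omega)$.
\item[(3)] If $\Omega$ is a bounded, connected $BV$-extension set, then $\bdiv$ maps $C_0(\Omega;\Rm)$ onto $\SCH_{0,\calM,1}(\Omega)$.
\end{enumerate}
In cases (2) and (3), for each $\veps>0$ there is a continuous, positively homogeneous right inverse $I$ such that $\|I(F)\|_\infty\leq(1+\veps)\tn F$ for all $F$.
\end{IntroTheorem}

The duality method for continuous solutions comes from Bourgain--Brezis \cite{BB} and was developed by De Pauw--Pfeffer \cite{DPP} and De Pauw--Torres \cite{DPT}. Our separation argument is a variant of the one given for $\Omega=\Rm$ in \cite[\S3.2]{DP}. It applies to all the domains above once one observes that every charge is a Lebesgue function up to a small error. Then (3) is a special case of (2). We do not revisit the particular classes of data that \cite[\S6]{DP} shows to belong to these spaces.

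\section{Notation and preliminaries}

\begin{Empty}[Conventions]
Vector spaces are real and $B(x,r)$ is a closed ball. Lebesgue measure is $\Leb^m$, and integrals with no indicated measure are Lebesgue integrals. One-dimensional Hausdorff measure is $\Hau^1$. Norms of vector fields are computed with the Euclidean norm $|\cdot|$. The space $C_0(\Omega;\Rm)$ is the uniform closure of $C_c^\infty(\Omega;\Rm)$.
\end{Empty}

\begin{Empty}[Right inverses]\label{inverse}
The following is a form of the Bartle--Graves theorem \cite{BG}. We include the classical proof.
\claim{A}{Let $T:E\to Y$ be a bounded operator between Banach spaces. Assume that the closure of $T(B(0,\Lambda))$ contains the unit sphere of $Y$. Then for each $\veps>0$ there is a continuous, positively homogeneous $I:Y\to E$ with $T\circ I=\mathrm{id}$ and $\|I(y)\|\leq(1+\veps)\Lambda\|y\|$ for all $y$.}
\pf Let $\theta=\veps/(1+\veps)$. The open sets $\{y:\|y-Tv\|<\theta\}$, indexed by $v\in B(0,\Lambda)$, cover the unit sphere. Take a locally finite partition of unity $(\psi_v)$ on the sphere subordinate to this cover, and define
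\[
J(y)=\|y\|\sum_v\psi_v(y/\|y\|)\,v,\qquad J(0)=0,\qquad R=\mathrm{id}-T\circ J .
\]
Both $J$ and $R$ are continuous and positively homogeneous, with $\|J(y)\|\leq\Lambda\|y\|$ and $\|R(y)\|\leq\theta\|y\|$. Hence $I=\sum_{n\geq0}J\circ R^n$ converges uniformly on bounded sets and obeys the stated bound. Finally, $T\circ I=\sum_{n\geq0}(R^n-R^{n+1})=\mathrm{id}$.\cqfd
\end{Empty}

\begin{Empty}[Curves]\label{curves}
A \emph{curve} is a Lipschitz map $\gamma:[0,1]\to\Rm$, and an \emph{arc} is an injective curve. Every curve can be reparametrized with constant speed. For an arc $\gamma$ and a Borel set $A$, the area formula reads
\begin{equation}\label{area}
\Hau^1(A\cap\im\gamma)=\int_{\gamma^{-1}(A)}|\gamma'(t)|\,dt .
\end{equation}
\claim{A}{The image of a curve from $a$ to $b\neq a$ contains an arc from $a$ to $b$.}
\pf By Ascoli's theorem, among the curves from $a$ to $b$ in this compact image there is one with least Lipschitz constant. It is injective, since deleting a loop and rescaling the parameter would lower that constant.\cqfd
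\end{Empty}

\begin{Empty}[$BV_p(\Omega)$ and the Poincar\'e inequality]\label{poincare}
Let $1\leq p\leq1^*$ and let $q$ be the conjugate exponent. The quotient of $L_p(\Omega)$ by the constants it contains is $L_{p,\cst}(\Omega)$, with norm $\|[u]\|_p$. Its dual is $L_{q,\#}(\Omega)$, the space of those $f\in L_q(\Omega)$ that annihilate these constants. The space $BV_p(\Omega)$ consists of all $u\in L_p(\Omega)$ such that
\[
\|Du\|(\Omega)=\sup\left\{\int_\Omega u\rmdiv w:w\in C_c^\infty(\Omega;\Rm),\ \|w\|_\infty\leq1\right\}<\infty .
\]
Its image in $L_{p,\cst}(\Omega)$ is $BV_{p,\cst}(\Omega)$, and $BV=BV_1$. The \emph{$(p,1)$-Poincar\'e inequality} holds in $\Omega$ if there is $c_p$ such that
\begin{equation}\label{PI}
\|[u]\|_p\leq c_p\|Du\|(\Omega)\qquad\text{for all }u\in BV_p(\Omega).
\end{equation}
In \cite{DP} this is required only of smooth $u$, which is equivalent by the usual approximation.\footnote{Let $(\zeta_i)$ be a smooth, locally finite partition of unity with compact supports in $\Omega$. Choose mollifiers $\phi_i$ so concentrated that the $\phi_i*(\zeta_iu)$ have locally finite, compact supports in $\Omega$ and $\sum_i\big(\|\phi_i*(\zeta_iu)-\zeta_iu\|_{L_p}+\|\phi_i*(u\nabla\zeta_i)-u\nabla\zeta_i\|_{L_1}\big)<\veps$. Then $\tilde u=\sum_i\phi_i*(\zeta_iu)$ is smooth and $\|\tilde u-u\|_{L_p}<\veps$. Since $\sum_i\nabla\zeta_i=0$, also $\|\nabla\tilde u\|_{L_1}\leq\|Du\|(\Omega)+\veps$.}
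\end{Empty}

\begin{Empty}[$BV$-extension sets]\label{extension}
We call $\Omega$ a \emph{$BV$-extension set} if, for some $c$, each $u\in BV(\Omega)$ has an extension $\hat u\in BV(\Rm)$ with $\|D\hat u\|(\Rm)\leq c\,(\|u\|_{L_1}+\|Du\|(\Omega))$. We use two classical facts \cite[3.47 and 3.23]{AFP}. The first is Sobolev's inequality $\|u\|_{L_{1^*}}\leq\kappa_m\|Du\|(\Rm)$, valid in $BV(\Rm)$ and in $BV_{1^*}(\Rm)$. The second is that a sequence which is locally bounded in $BV$ has a subsequence converging locally in $L_1$. They have the following standard consequence.
\claim{A}{If $\Omega$ is a bounded, connected $BV$-extension set, then $BV(\Omega)=BV_{1^*}(\Omega)$ and \eqref{PI} holds for $p=1^*$ and for $p=1$.}
\pf Sobolev's inequality for $\hat u$ gives
\begin{equation}\label{sob}
\|u\|_{L_{1^*}}\leq\kappa_mc\,\big(\|u\|_{L_1}+\|Du\|(\Omega)\big),
\end{equation}
so the two spaces coincide. If \eqref{PI} fails for $p=1^*$, there are $u_j$ of mean zero with $\|u_j\|_{L_{1^*}}=1$ and $\|Du_j\|(\Omega)\to0$. Their extensions are locally bounded in $BV$, so a subsequence of $(u_j)$ converges in $L_1(\Omega)$. The limit has zero gradient and mean zero, hence vanishes. This contradicts \eqref{sob}. The case $p=1$ follows from H\"older's inequality.\cqfd
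\end{Empty}

\numberwithin{Theorem}{subsection}

\section{The Lipschitz-free space \texorpdfstring{$\calF(\Omega)$}{F(Omega)}}

In this section $\Omega$ is any open set containing $0$.

\subsection{The divergence and the gradient inequality}

\begin{Empty}[$\Lip_0(\Omega)$ and $\calF(\Omega)$]\label{free}
Let $\Lip_0(\Omega)$ be the space of Lipschitz functions on $\Omega$ that vanish at $0$, normed by $\|u\|_L$. Evaluation at $x$ is denoted $\delta_x$, and $\calF(\Omega)$ is the closed span of the $\delta_x$ in $\Lip_0(\Omega)^*$. Clearly $\|\delta_b-\delta_a\|_\calF\leq|b-a|$.
\claim{A}{Each $\xi\in\calF(\Omega)^*$ has the form $F\mapsto\la u,F\ra$ for some $u\in\Lip_0(\Omega)$.}
\pf Take $u(x)=\xi(\delta_x)$. The two forms agree on each $\delta_x$, hence on $\calF(\Omega)$.\cqfd
\end{Empty}

\begin{Empty}[A divergence operator]\label{divL}
For $v\in L_1(\Omega;\Rm)$ define
\[
\la u,\bdiv v\ra=-\int_\Omega\nabla u\cdot v,\qquad u\in\Lip_0(\Omega).
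\]
By Rademacher's theorem, this is a linear form of norm at most $\|v\|_{L_1}$. If $v\in C^\infty_c(\Omega;\Rm)$, then $\bdiv v$ is the integral of the continuous, compactly supported, $\calF(\Omega)$-valued map $x\mapsto(\rmdiv v)(x)\,\delta_x$. By density, $\bdiv v\in\calF(\Omega)$ for every $v$.
\claim{A}{If $\|u\|_L\leq\Lambda\|\nabla u\|_{L_\infty}$ for all $u\in\Lip_0(\Omega)$, then the closure of $\bdiv(B(0,\Lambda))$ contains the unit sphere of $\calF(\Omega)$.}
\pf Otherwise, the Hahn--Banach theorem and \ref{free}(A) give $F$ of norm $1$ and $u\in\Lip_0(\Omega)$ with
\[
\|u\|_L\geq\la u,F\ra>\sup\{\la u,\bdiv v\ra:\|v\|_{L_1}\leq\Lambda\}=\Lambda\|\nabla u\|_{L_\infty},
\]
contrary to the hypothesis.\cqfd
\end{Empty}

\subsection{Characterization of surjectivity}

\begin{Empty}[Pencils of curves]\label{pencil}
Let $\boldsymbol\Gamma$ be the metric space obtained from the set of curves with the pseudo-distance $\inf_\phi\|\gamma_1-\gamma_2\circ\phi\|_\infty$, where $\phi$ ranges over the increasing bijections of $[0,1]$. The endpoints and the image of a curve depend only on its class in $\boldsymbol\Gamma$. Let $a,b\in\Omega$ be distinct. As in \cite{DP}, a \emph{$\Lambda$-pencil} from $a$ to $b$ is a Borel probability measure $\mu$ on $\boldsymbol\Gamma$, carried by classes of arcs from $a$ to $b$, such that the measure
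\[
\nu(A)=\int\Hau^1(A\cap\im\gamma)\,d\mu(\gamma)
\]
satisfies $\nu\ll\Leb^m$, $\spt\nu\subseteq\clos\Omega$, and $\nu(\Rm)\leq\Lambda|b-a|$. If one exists for all distinct $a,b\in\Omega$, then $\Omega$ is \emph{connected by $\Lambda$-pencils}.

We call a pencil \emph{interior} if $\nu(\Rm\setminus\Omega)=0$. When $\Leb^m(\bdry\Omega)=0$, every pencil is interior.
\claim{A}{If there is an interior $\Lambda$-pencil from $a$ to $b$, then $|u(b)-u(a)|\leq\Lambda|b-a|\,\|\nabla u\|_{L_\infty(\Omega)}$ for all $u\in\Lip_0(\Omega)$.}
\pf Let $M=\|\nabla u\|_{L_\infty(\Omega)}$ and extend $u$ to a Lipschitz function on $\Rm$. Choose a Borel set $G\subseteq\Omega$ with $\Leb^m(\Omega\setminus G)=0$ on which $u$ is differentiable and $|\nabla u|\leq M$. Then $\nu(\Rm\setminus G)=0$, so $\Hau^1(\im\gamma\setminus G)=0$ for $\mu$-almost every arc $\gamma$. For such an arc, \eqref{area} shows that at almost every $t$ either $\gamma(t)\in G$ or $\gamma'(t)=0$. In both cases $|(u\circ\gamma)'(t)|\leq M|\gamma'(t)|$. Thus $|u(b)-u(a)|\leq M\Hau^1(\im\gamma)$, and we integrate with respect to $\mu$.\cqfd
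\end{Empty}

\begin{Empty}[From a vector field to an arc]\label{arc}
Let $a,b\in\Omega$ be distinct.
\claim{A}{If $\bdiv v=\delta_b-\delta_a$ and $\|v\|_{L_1}<L$, then there is an arc from $a$ to $b$ whose image $S$ satisfies $\Hau^1(S)\leq L$ and $\Hau^1(S\setminus\Omega)=0$.}
\pf \step{i} Choose continuous functions $\chi_n:\Rm\to[0,1]$, compactly supported in $\Omega$, such that $\sum_{n\geq1}\int_\Omega(1-\chi_n)|v|<L-\|v\|_{L_1}$. Put
\[
\rho_k=1+\sum_{n=1}^k(1-\chi_n).
\]
These weights are continuous and non-decreasing in $k$. They satisfy $1\leq\rho_k\leq k+1$, $\rho_k=k+1$ outside $\Omega$, and $\int_\Omega\rho_k|v|<L$.

\step{ii} Let $u_k(x)$ be the infimum of $\int_0^1\rho_k(\gamma)|\gamma'|$ over all curves $\gamma$ in $\Rm$ from $a$ to $x$. Appending a segment to a curve shows that
\[
|u_k(x)-u_k(y)|\leq|x-y|\max_{[x,y]}\rho_k .
\]
So $u_k$ is Lipschitz and $|\nabla u_k|\leq\rho_k$ almost everywhere. Since $u_k(a)=0$, testing the equation with $u_k-u_k(0)$ gives
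\[
u_k(b)=-\int_\Omega\nabla u_k\cdot v\leq\int_\Omega\rho_k|v|<L .
\]
Hence there is a curve $\gamma_k$ from $a$ to $b$, of constant speed $\ell_k$, with $\ell_k\int_0^1\rho_k(\gamma_k)<L$.

\step{iii} We have $|b-a|\leq\ell_k<L$. By Ascoli's theorem, a subsequence of $(\gamma_k)$ converges uniformly to an $L$-Lipschitz curve $\gamma$ from $a$ to $b$. For $j\leq k$ we have $\int_0^1\rho_j(\gamma_k)\leq L/|b-a|$. Letting $k\to\infty$ along the subsequence, we obtain
\[
(j+1)\,\Leb^1\{t:\gamma(t)\notin\Omega\}\leq\int_0^1\rho_j(\gamma)\leq\frac L{|b-a|}\qquad\text{for every }j.
\]
Therefore $\gamma(t)\in\Omega$ for almost every $t$. As $\gamma$ is $L$-Lipschitz, $\Hau^1(\im\gamma)\leq L$ and $\Hau^1(\im\gamma\setminus\Omega)=0$. The arc given by \ref{curves}(A) inherits both properties.\cqfd
\end{Empty}

\begin{Empty}[From an arc to a pencil]\label{shake}
Let $a,b\in\Omega$ be distinct and let $0<\veps<1$.
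\claim{A}{Let $\gamma$ be an arc from $a$ to $b$ whose image $S$ satisfies $\Hau^1(S)\leq\Lambda|b-a|$ and $\Hau^1(S\setminus\Omega)=0$. Then there is an interior $(1+\veps)\Lambda$-pencil from $a$ to $b$.}
\pf \step{i} Let $\eta$ be the distance to the closed set $\{a,b\}\cup(\Rm\setminus\Omega)$. For $z\in B(0,\veps)$ put $\Phi_z(x)=x+\eta(x)z$. Since $\eta$ is $1$-Lipschitz, $\Phi_z$ is injective and $(1+\veps)$-Lipschitz. It fixes $a$ and $b$. So $\Phi_z\circ\gamma$ is an arc from $a$ to $b$, and its class in $\boldsymbol\Gamma$ depends continuously on $z$. Let $\mu$ be the image under this map of the uniform probability measure $P$ on $B(0,\veps)$.

\step{ii} Let $A$ be a Borel set. The function $z\mapsto\Hau^1(A\cap\Phi_z(S))$ is Borel, by \eqref{area}, and it is at most $(1+\veps)\Hau^1(S\cap\Phi_z^{-1}(A))$. Fubini's theorem now gives
\[
\nu(A)\leq(1+\veps)\int_SP\{z:x+\eta(x)z\in A\}\,d\Hau^1(x).
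\]
In particular, $\nu(\Rm)\leq(1+\veps)\Lambda|b-a|$. For $\Hau^1$-almost every $x\in S$ we have $\eta(x)>0$, and then $x+\eta(x)z$ is uniformly distributed in the ball $B(x,\veps\eta(x))\subseteq\Omega$. Hence $\nu(A)=0$ whenever $\Leb^m(A\cap\Omega)=0$. This shows at once that $\nu\ll\Leb^m$, $\nu(\Rm\setminus\Omega)=0$, and $\spt\nu\subseteq\clos\Omega$.\cqfd
\end{Empty}

\begin{Theorem}\label{main}
For $\Lambda\geq1$ the following are equivalent. Conditions (B)--(E) are required for every $\Lambda'>\Lambda$, and (C)--(E) for all distinct $a,b\in\Omega$.
\begin{enumerate}
\item[(A)] $\|u\|_L\leq\Lambda\|\nabla u\|_{L_\infty}$ for all $u\in\Lip_0(\Omega)$.
\item[(B)] $\bdiv$ has a continuous, positively homogeneous right inverse $I$ with $\|I(F)\|_{L_1}\leq\Lambda'\|F\|_\calF$ for all $F\in\calF(\Omega)$.
\item[(C)] $\bdiv v=\delta_b-\delta_a$ for some $v$ with $\|v\|_{L_1}\leq\Lambda'|b-a|$.
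\item[(D)] Some arc $\gamma$ from $a$ to $b$ satisfies $\Hau^1(\im\gamma)\leq\Lambda'|b-a|$ and $\Hau^1(\im\gamma\setminus\Omega)=0$.
\item[(E)] There is an interior $\Lambda'$-pencil from $a$ to $b$.
\end{enumerate}
Moreover, $\bdiv$ is surjective if and only if these conditions hold for some $\Lambda$.
\end{Theorem}

\begin{proof}
\step{i} (A)$\Rightarrow$(B) follows from \ref{divL}(A) and \ref{inverse}(A), and (B)$\Rightarrow$(C) is immediate. The implications (C)$\Rightarrow$(D) and (D)$\Rightarrow$(E) are \ref{arc}(A) and \ref{shake}(A); in each we use the hypothesis with a constant strictly between $\Lambda$ and $\Lambda'$. Finally, (E)$\Rightarrow$(A) follows from \ref{pencil}(A) on letting $\Lambda'$ decrease to $\Lambda$.

\step{ii} Condition (B) implies surjectivity. Conversely, surjectivity implies (C) for some $\Lambda$, by the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
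Note that $\lambda^*\leq1$ and that (A) holds exactly when $\Lambda\geq1/\lambda^*$. Since no arc from $a$ to $b$ is shorter than $|b-a|$, Theorem \ref{thmB} follows from (A)$\Leftrightarrow$(D) and the last assertion of \ref{main}. If $\Leb^m(\bdry\Omega)=0$, all pencils are interior, so (E) holds exactly when $\Lambda\geq\Lambda_*$. Thus surjectivity amounts to $\Lambda_*<\infty$, and then $\Lambda_*=1/\lambda^*$. The right inverse in Theorem \ref{thmA} is given by (B) with $\Lambda=\Lambda_*$.
\end{proof}

\section{The spaces \texorpdfstring{$\SCH_{0,\calM,p}(\Omega)$ and $\SCH_{0,\calW,p}(\Omega)$}{SCH(M) and SCH(W)}}

In this section $\Omega$ is any non-empty open set and $1\leq p\leq1^*$.

\subsection{Two approximations}

\begin{Empty}[Charges and a divergence operator]\label{charges}
Let $C_k=\{[u]\in BV_{p,\cst}(\Omega):\|Du\|(\Omega)\leq k\}$. The spaces $\SCH_{0,\calM,p}(\Omega)$ and $\SCH_{0,\calW,p}(\Omega)$ of \cite{DP} are the duals of $BV_{p,\cst}(\Omega)$ for the localizations, by the sets $C_k$, of the norm topology and of the weak topology of $L_{p,\cst}(\Omega)$. That is, they consist of the linear forms whose restriction to each $C_k$ is continuous for the norm topology, respectively for the weak topology. Clearly $\SCH_{0,\calW,p}(\Omega)\subseteq\SCH_{0,\calM,p}(\Omega)$. Put
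\[
\tn F=\sup\{|\la[u],F\ra|:[u]\in C_1\}\in[0,\infty].
\]
Convergence for $\tn\cdot$ is uniform convergence on each $C_k$, so both spaces are closed under it.

We identify $f\in L_{q,\#}(\Omega)$ with the form $[u]\mapsto\int_\Omega uf$, which belongs to $\SCH_{0,\calW,p}(\Omega)$. For $v\in C_0(\Omega;\Rm)$ define
\[
\la[u],\bdiv v\ra=-\int_\Omega v\cdot dDu,\qquad\text{so that }\ \tn{\bdiv v}\leq\|v\|_\infty .
\]
If $v\in C_c^\infty(\Omega;\Rm)$, then $\bdiv v$ is the function $\rmdiv v\in L_{q,\#}(\Omega)$. By density, $\bdiv v\in\SCH_{0,\calW,p}(\Omega)$ for every $v\in C_0(\Omega;\Rm)$.
\end{Empty}

\begin{Empty}[Approximation]\label{approx}
We approximate charges by functions, and functions by smooth divergences.
\claim{A}{If $F\in\SCH_{0,\calM,p}(\Omega)$ and $\veps>0$, there is $f\in L_{q,\#}(\Omega)$ with $\tn{F-f}\leq\veps$. Consequently, $\SCH_{0,\calM,p}(\Omega)=\SCH_{0,\calW,p}(\Omega)$.}
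\pf Continuity of $F|_{C_1}$ at $0$, together with homogeneity, gives $\theta>0$ such that
\[
|\la[u],F\ra|\leq\theta\|[u]\|_p+\veps\|Du\|(\Omega)\qquad\text{for all }[u].
\]
Regard $F$ as a form on the diagonal of $L_{p,\cst}(\Omega)\times BV_{p,\cst}(\Omega)$. By the Hahn--Banach theorem, it extends to a form on the product dominated by $\theta\|[u_1]\|_p+\veps\|Du_2\|(\Omega)$. The extension is $\int_\Omega u_1f+\la[u_2],G\ra$ for some $f\in L_{q,\#}(\Omega)$ and some $G$ with $\tn G\leq\veps$. On the diagonal this says $F=f+G$.\cqfd
\claim{B}{If $p>1$, $f\in L_{q,\#}(\Omega)$, and $\tn f\leq1$, then $f$ lies in the $L_q$-closure of the set $K=\{\rmdiv w:w\in C_c^\infty(\Omega;\Rm),\ \|w\|_\infty\leq1\}$.}
\pf Otherwise, since $K$ is convex and $q<\infty$, there is $u\in L_p(\Omega)$ with
\[
\int_\Omega uf>\sup_{g\in K}\int_\Omega ug=\|Du\|(\Omega).
\]
Then $u\in BV_p(\Omega)$, and the inequality contradicts $\tn f\leq1$.\cqfd
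\end{Empty}

\subsection{Surjectivity}

\begin{proof}[Proof of Theorem \ref{thmC}]
\step{i} Assume that $\bdiv$ is onto $\SCH_{0,\calM,p}(\Omega)$. Each $f\in L_{q,\#}(\Omega)$ equals some $\bdiv v$, hence is bounded on $C_1$. So $C_1$ is weakly bounded in $L_{p,\cst}(\Omega)$. By the uniform boundedness principle it is bounded in norm, which is \eqref{PI}. This proves (1).

\step{ii} Assume that $p>1$ and that \eqref{PI} holds. Then $\|Du\|(\Omega)$ is a norm on $BV_{p,\cst}(\Omega)$, and
\begin{equation}\label{dualPI}
\tn f\leq c_p\|f\|_{L_q}\qquad\text{for }f\in L_{q,\#}(\Omega).
\end{equation}
By \ref{approx}(A), $Y=\SCH_{0,\calW,p}(\Omega)$ is the closure of $L_{q,\#}(\Omega)$ in the dual of this normed space. So $Y$ is a Banach space, and each unit vector of $Y$ is a limit of functions $f\in L_{q,\#}(\Omega)$ with $\tn f=1$. By \ref{approx}(B) and \eqref{dualPI}, each such $f$ lies in the $\tn\cdot$-closure of $K\subseteq\bdiv(B(0,1))$. Now \ref{inverse}(A), with $\Lambda=1$, gives (2) and the right inverse.

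\step{iii} Let $\Omega$ be a bounded, connected $BV$-extension set. By \ref{extension}(A), the exponents $1$ and $1^*$ give the same test functions, the same sets $C_k$, and the same norm $\tn\cdot$, and step \step{ii} applies with $p=1^*$. Since $\Omega$ is bounded, continuity for $\|\cdot\|_1$ implies continuity for $\|\cdot\|_{1^*}$. Therefore
\[
\SCH_{0,\calM,1}(\Omega)\subseteq\SCH_{0,\calM,1^*}(\Omega)=\bdiv(C_0(\Omega;\Rm))\subseteq\SCH_{0,\calM,1}(\Omega),
\]
where the equality is \ref{approx}(A) with \step{ii}, and the last inclusion is \ref{charges}. These spaces coincide, so \step{ii} also gives (3) and its right inverse.
\end{proof}

\section{Examples}

\subsection{Integrable vector fields}

\begin{Empty}[Convex sets]
If $\Omega$ is convex, segments verify \ref{main}(D) with $\Lambda=1$. Thus $\calF(\Omega)$ is isometric to $L_1(\Omega;\Rm)/\ker\bdiv$, as in \cite{CKK,GL}. A $1$-pencil would be carried by a single segment, so none exists. The infimum $\Lambda_*$ is therefore not attained in general.
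\end{Empty}

\begin{Empty}[Two quadrants]
Let $\Omega=\{x\in\R^2:x_1x_2>0\}$, with any of its points as base point. An arc as in \ref{main}(D) lies in $\clos\Omega$. If its endpoints $a,b$ are in opposite quadrants, it passes through the origin, and the least possible length is $|a|+|b|\leq\sqrt2\,|b-a|$. The constant is approached as $a\to(1,0)$ and $b\to(0,-1)$. So $\bdiv$ is surjective and $\Lambda_*=\sqrt2$, although $\Omega$ is disconnected.
\end{Empty}

\begin{Empty}[A boundary of positive measure]
Let $N\subseteq[1,2]$ be compact, nowhere dense, and of positive measure, and let $\Omega=(\R\setminus N)\times\R^{m-1}$. Since $\clos\Omega=\Rm$, the pencils of $\Rm$ are pencils of $\Omega$. However, $u(x)=\Leb^1(N\cap(-\infty,x_1])$ is a non-zero member of $\Lip_0(\Omega)$ whose gradient vanishes in $\Omega$. Hence $\bdiv$ is not surjective, and the word ``interior'' cannot be omitted from \ref{main}(E).
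\end{Empty}

\subsection{Continuous vector fields}

\begin{Empty}[Lebesgue data]
In case (2) of Theorem \ref{thmC}, inequality \eqref{dualPI} shows that each $f\in L_{q,\#}(\Omega)$ equals $\bdiv v$ for some $v\in C_0(\Omega;\Rm)$ with $\|v\|_\infty\leq(1+\veps)c_p\|f\|_{L_q}$. The factor $c_p$, not displayed in the introduction of \cite{DP}, is needed. Indeed, by duality, a bound $\|v\|_\infty\leq C\|f\|_{L_q}$ for all $f$ implies \eqref{PI} with constant $C$.
\end{Empty}

\begin{Empty}[The whole space]
For $\Omega=\Rm$ and $p=1^*$, \eqref{PI} is Sobolev's inequality. By \ref{approx}(A), $\SCH_{0,\calW,1^*}(\Rm)$ is the closure of $L_m(\Rm)$ in $BV_{1^*}(\Rm)^*$, the space called $\SCH_0(\Rm)$ in \cite{DP}. Theorem \ref{thmC} thus contains the surjectivity of $\bdiv:C_0(\Rm;\Rm)\to\SCH_0(\Rm)$, first proved in \cite{DPT}.
\end{Empty}

\end{document}
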